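\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cone}{\overline{\Gamma_n^*}}

\begin{document}

\title[Recognizing limits of entropy functions]{A short proof that recognizing limits of entropy functions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yashfe showed that membership of an integer vector in the closed entropic cone $\cone$ is undecidable. We give a short proof, starting from the halting problem for counter machines. The main step uses the copy lemma to pull a polymatroid back to a van Kampen disc, where Euler's formula gives the required rank bound. This removes the need for the Ahlswede--K\"orner lemma, Desargues' theorem, and earlier undecidability results about matroids or groups.
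\end{abstract}

\maketitle

\section{Introduction}

A family of $n$ random variables on a finite probability space gives a vector in $\R^{2^n}$, which lists the entropies of its subfamilies. These vectors form the entropy region $\Gamma_n^*$. Its closure $\cone$ is the convex cone cut out by all linear information inequalities. The purpose of this paper is to give a simple proof of the following theorem.

\begin{thm}[Yashfe \cite{Yas25}]\label{thm:main}
It is undecidable, given $n\in\mathbb{N}$ and $v\in\Z^{2^n}$, whether $v\in\cone$.
\end{thm}

We work with certain polymatroids, called \emph{frames}, whose elements are the vertices and edges of a simplicial complex. Given a cycle $\gamma$ through a vertex $o$, we ask whether the edges of $\gamma$ can carry information about $o$. If $\gamma$ is null-homotopic, they carry none in any almost entropic frame. If $\gamma$ survives in an amenable quotient of the fundamental group, they carry some in an almost entropic frame with rational ranks. An explicit group presentation turns halting computations into cycles of the first kind, and all other computations into cycles of the second kind.

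Apart from basic properties of entropy and of $\cone$, we quote only van Kampen's lemma, textbook facts about amenability, and the undecidability of halting for two-counter machines.

\subsection*{Related work}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{Yas25}. It derives a Desargues theorem from the Ahlswede--K\"orner lemma, lifts partial Dowling geometries from rank $3$ to rank $4$, and builds a group inside an infinite extension. For the converse direction it invokes the work of K\"uhne and Yashfe \cite{KY22} on almost multilinear matroids. That work rests in turn on an amplification theorem for linear sofic approximations, and on a finitely presented torsion-free solvable group with undecidable word problem. None of these results is used here.

We do keep the strategy of \cite{KY22,Yas25}, which is to encode a word problem in a rank function. Our frames are polymatroid versions of the matroids of Dowling \cite{Dow73} and Zaslavsky \cite{Zas91}. The copy lemma goes back to Zhang and Yeung \cite{ZY98}; see also \cite{DFZ06}. The lifting theorem of \cite{Yas25} begins by copying one vertex together with its edges. Our observation is that repeating this operation suffices, and that no intersection points have to be constructed. Such repeated duplication is familiar from Cauchy--Schwarz arguments in extremal graph theory.

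The group of Section~\ref{sec:group} uses Conway's arithmetic encoding of machines \cite{Con72}. The method of choosing finitely many relations that hold in a concrete permutation group is that of McKenzie and Thompson \cite{MT73}. Configurations are represented by conjugates of one element, as in \cite{AC80}, and the shifts along residue classes that we use appear in \cite{Koh08}. Kharlampovich's solvable group with undecidable word problem \cite{Kha81} could replace that section, at the cost of quoting a harder theorem.

Li \cite{Li23} and, independently, K\"uhne and Yashfe \cite{KY22} proved that conditional independence implication is undecidable. Recently Chen proved undecidability results for unconditional linear information inequalities \cite{Che26a} and for linear images of $\cone$ \cite{Che26b}. These two papers also repeat a copying construction, along a path. They treat different decision problems, and refer to \cite{Yas25} for recognition.

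\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and proves the copy lemma. Section~\ref{sec:topology} defines frames and treats null-homotopic cycles, and Section~\ref{sec:amenable} constructs frames from amenable groups. The group presentation is given in Section~\ref{sec:group}. Section~\ref{sec:main} combines the three.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polymatroids}

A \emph{polymatroid} on a finite set $U$ is a monotone submodular function $f:\mathcal{P}(U)\to\R$ with $f(\emptyset)=0$. We call $f(A)$ the \emph{rank} of $A$, omit braces around singletons, and write
\[
f(A\mid B)=f(A\cup B)-f(B),\qquad \cl(B)=\{u\in U : f(u\mid B)=0\}.
\]
By submodularity, $f(A\mid B)$ cannot increase when $B$ grows. Hence adding elements of $\cl(B)$ to $B$ changes neither $f(B)$ nor any $f(A\mid B)$.

\subsection{Entropy and the copy lemma}

Random variables $(X_u)_{u\in U}$ on a finite probability space define the polymatroid $A\mapsto H(X_A)$, where $X_A=(X_u)_{u\in A}$ and entropy is measured in bits. Such polymatroids are \emph{entropic}, and their limits are \emph{almost entropic}. For $U=\{1,\dots,n\}$ the latter form the set $\cone$. It is a convex cone \cite[Thm.~15.5]{Yeu08}, so membership is unaffected by positive scaling.

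\begin{lem}[Copy lemma]\label{lem:copy}
Let $f$ be almost entropic on $B\sqcup C$, and let $C'$ be a disjoint copy of $C$. There is an almost entropic $f'$ on $B\sqcup C\sqcup C'$ that agrees with $f$ on $B\cup C$, agrees with $f$ on $B\cup C'$ when $C'$ is identified with $C$, and satisfies
\[
f'(A\mid B\cup C)=f'(A\mid B)\qquad\text{for all }A\subseteq C'.
\]
\end{lem}

\begin{proof}
If $f$ is entropic, draw $X_{C'}$ from the conditional law of $X_C$ given $X_B$, conditionally independently of $X_C$. In general, do this for each term of an entropic sequence $f_k\to f$. The resulting ranks are at most $2f_k(B\cup C)$, so a subsequence converges. Its limit has the stated properties.
\end{proof}

\section{Some almost entropic topology}\label{sec:topology}

A \emph{complex} $K$ is a finite simplicial complex of dimension at most $2$, with vertex set $V(K)$ and edge set $E(K)$. A \emph{cycle} is a subcomplex homeomorphic to a circle. A simplicial map is \emph{nondegenerate} if it is injective on each simplex.

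\begin{defn}
A \emph{frame} on $K$ is a polymatroid $f$ on $V(K)\sqcup E(K)$ such that:
\begin{enumerate}
\item[(F1)] Every element has rank $1$, and $f(V(K))=|V(K)|$.
\item[(F2)] For every edge $uw$, each of $u$, $w$, $uw$ is in the closure of the other two.
\item[(F3)] Each edge of a triangle ($2$-simplex) is in the closure of the other two edges.
\end{enumerate}
\end{defn}

For example, put independent fair bits on the vertices, and on each edge put the sum modulo $2$ of the bits at its ends.

\subsection{Pulling back a frame}

\begin{lem}\label{lem:pullback}
Let $f$ be an almost entropic frame on $K$, and let $\pi:D\to K$ be a nondegenerate map of complexes. There is an almost entropic frame $h$ on $D$ such that
\begin{equation}\label{eq:pullback}
h(A)=f(\pi(A))\quad\text{whenever $A$ lies in a subcomplex on which $\pi$ is injective.}
\end{equation}
\end{lem}

\begin{proof}
Call $(D,\pi)$ \emph{good} if such an $h$ exists. The pair $(K,\mathrm{id})$ is good, and goodness passes to subcomplexes by restriction.

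To \emph{clone} a vertex $u$ of $D$, add a vertex $u'$ with $\pi(u')=\pi(u)$, and for each simplex containing $u$ add the simplex with $u'$ in place of $u$. By repeated cloning, starting from $K$, we obtain the complex on $V(K)\times\{1,\dots,N\}$ whose simplices are all the sets that project bijectively onto simplices of $K$. Any $(D,\pi)$ with vertices $d_1,\dots,d_N$ embeds in this complex by $d_j\mapsto(\pi(d_j),j)$. So it is enough to show that cloning preserves goodness.

Let $h$ witness that $(D,\pi)$ is good, and let $u\in V=V(D)$. Let $C$ consist of $u$ and the edges at $u$, and let $B$ consist of all other vertices and edges. Lemma~\ref{lem:copy} gives an almost entropic $h'$ on the vertices and edges of the cloned complex. A subcomplex on which $\pi$ is injective misses $u'$ or $u$, so its vertices and edges lie in $B\cup C$ or in $B\cup C'$. Hence $h'$ satisfies \eqref{eq:pullback}. Applied to single simplices, this gives (F2), (F3), and the fact that all elements have rank $1$.

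Finally, $V\setminus u\subseteq B\subseteq\cl(V\setminus u)$ by (F2), and so
\[
h'(u'\mid V)\ \ge\ h'(u'\mid B\cup C)=h'(u'\mid B)=h(u\mid B)=h(u\mid V\setminus u)=1.
\]
Thus $h'(V\cup u')=|V|+1$, which completes (F1).
\end{proof}

\subsection{Null-homotopic cycles}

We use van Kampen's lemma in its simplicial form \cite[Lemma~1.6]{JS06}: \emph{if $\gamma$ is a null-homotopic cycle in $K$, there are a triangulated disc $D$ and a nondegenerate map $\pi:D\to K$ that takes $\partial D$ isomorphically onto $\gamma$.}

\begin{thm}\label{thm:trivial}
Let $\gamma$ be a null-homotopic cycle in $K$, and let $o$ be a vertex of $\gamma$. Every almost entropic frame $f$ on $K$ satisfies $f(o\mid E(\gamma))=1$.
\end{thm}

\begin{proof}
Take $\pi:D\to K$ from van Kampen's lemma and $h$ from Lemma~\ref{lem:pullback}. Write $V=V(D)$ and $E=E(D)$, and let $\tilde o$ be the vertex of $\partial D$ over $o$.

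Since $D$ is planar, every nonempty set of its triangles has an edge that lies in just one of them. We can therefore delete the triangles one at a time, each together with one of its edges that lies in no other remaining triangle. By (F3), no deletion changes the rank of the set of remaining edges. By Euler's formula, $|V|-1$ edges remain at the end. Hence $h(E)\le|V|-1$.

On the other hand $D$ is connected, so (F2) gives $V\subseteq\cl(E\cup\tilde o)$, and then $h(E\cup\tilde o)\ge|V|$ by (F1). As $\pi$ is injective on $\partial D$, we conclude that
\[
1\ \ge\ f(o\mid E(\gamma))=h(\tilde o\mid E(\partial D))\ \ge\ h(\tilde o\mid E)\ \ge\ 1.\qedhere
\]
\end{proof}

\section{Frames from amenable groups}\label{sec:amenable}

A group $G$ is \emph{amenable} if it satisfies F\o lner's condition: for every finite $S\subseteq G$ and $\varepsilon>0$ there is a finite nonempty $F\subseteq G$ such that $gS\subseteq F$ for all but at most $\varepsilon|F|$ elements $g\in F$. Finite groups and solvable groups are amenable. Amenability is preserved by subgroups, quotients, extensions, and increasing unions. See \cite[Ch.~4]{CC10}.

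\begin{thm}\label{thm:nontrivial}
Let $\gamma$ be a cycle through a vertex $o$ of a connected complex $K$. Suppose that $\varphi:\pi_1(K,o)\to G$ is a homomorphism to an amenable group with $\varphi(\gamma)\ne1$. Then $K$ has a rational-valued almost entropic frame $f$ with $f(o\mid E(\gamma))<1$.
\end{thm}

\begin{proof}
We apply the example of bits and their sums to large finite parts of a covering graph. Write $V=V(K)$. Choose a path from $o$ to each vertex, trivial for $o$ itself. These paths close each oriented edge $uw$ to a loop at $o$; let $g_{uw}\in G$ be its image under $\varphi$. Then $g_{wu}=g_{uw}^{-1}$. The product of these labels is $1$ around each triangle, and is $\varphi(\gamma)$ around $\gamma$.

For $A\subseteq V\sqcup E(K)$ and $F\subseteq G$, let $\Lambda(A,F)$ be the graph on $F\times V$ in which $(g,u)$ and $(g',w)$ are adjacent if $uw\in A$ and $g'=gg_{uw}$. Call a component \emph{free} if it has no vertex $(g,u)$ with $u\in A$. Set $\omega_{A,F}(g,u)=1/k$ if the component of $(g,u)$ is free and has $k<\infty$ vertices, and set $\omega_{A,F}(g,u)=0$ otherwise. Left translations preserve $\Lambda(A,G)$, so $\omega_{A,G}(g,u)$ does not depend on $g$. Define
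\[
f(A)=\sum_{u\in V}\bigl(1-\omega_{A,G}(1,u)\bigr)\in\Q .
\]

\emph{The function $f$ is almost entropic.} Let $F$ be finite, and let $\xi$ be uniform in $\mathbb{F}_2^{F\times V}$. For vertices $u$ and edges $uw$ put
\[
X_u=\bigl(\xi(g,u)\bigr)_{g\in F},\qquad
X_{uw}=\bigl(\xi(g,u)+\xi(gg_{uw},w)\bigr)_{g\in F,\ gg_{uw}\in F}.
\]
Then $X_A$ is a linear function of $\xi$. Its kernel consists of the vectors that are constant on each free component of $\Lambda(A,F)$ and zero elsewhere. The dimension of the kernel is thus the number of free components, which is the sum of the weights $\omega_{A,F}$. So
\[
H(X_A)=\sum_{(g,u)\in F\times V}\bigl(1-\omega_{A,F}(g,u)\bigr).
\]
Given an integer $R\ge1$, let $S$ be the set of products of at most $R$ edge labels, and take $F$ from F\o lner's condition with $\varepsilon=1/R$. Suppose $gS\subseteq F$. Then $F\times V$ contains the ball of radius $R$ about $(g,u)$ in $\Lambda(A,G)$. So the components of $(g,u)$ in $\Lambda(A,F)$ and in $\Lambda(A,G)$ either coincide or both have more than $R$ vertices. In both cases the two weights of $(g,u)$ differ by at most $1/R$. For the other $g\in F$, of which there are at most $|F|/R$, they differ by at most $1$. Therefore
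\[
\left|\frac{H(X_A)}{|F|}-f(A)\right|\le\frac{2|V|}{R}\qquad\text{for all }A.
\]
Letting $R\to\infty$ shows that $f$ lies in the closed entropic cone.

\emph{The function $f$ is a frame.} A vertex contributes $0$ to $f(A)$ unless it belongs to $A$ or to an edge in $A$. We have $f(u)=1$, $f(V)=|V|$, and $f(uw)=2(1-\frac12)=1$, which is (F1). If $A$ consists of two or three of $u,w,uw$, then no component over $u$ or $w$ is free, so $f(A)=2$. This gives (F2). If $A$ consists of two or three edges of a triangle, then each component over the triangle has three vertices, so $f(A)=3(1-\frac13)=2$. This gives (F3).

Finally, let $\ell$ be the length of $\gamma$, and let $d\in\{2,3,\dots,\infty\}$ be the order of $\varphi(\gamma)$. Each component of $\Lambda(E(\gamma),G)$ over $\gamma$ has $\ell d$ vertices and meets $G\times\{o\}$. Hence $f(E(\gamma))=\ell-1/d$, where $1/\infty=0$, and $f(E(\gamma)\cup o)=\ell$. So $f(o\mid E(\gamma))=1/d<1$.
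\end{proof}

\section{A group that simulates a machine}\label{sec:group}

\subsection{Conway maps}

\begin{defn}
A \emph{Conway map} is a function $c:\Z\to\Z$ with $c(1)=1$, specified by a modulus $p\ge1$ and positive rationals $\lambda_0,\dots,\lambda_{p-1}$ such that $c(m)=\lambda_i m$ for $m\equiv i\pmod p$. An integer $m$ \emph{halts} if $c^k(m)=1$ for some $k\ge0$.
\end{defn}

Since $c(1)=1$, an integer $m$ halts if and only if $c(m)$ does. Note also that $\lambda_ip=c(i+p)-c(i)$ is an integer.

\begin{lem}[Conway \cite{Con72}]\label{lem:conway}
It is undecidable, given a Conway map and an integer $m$, whether $m$ halts.
\end{lem}

\begin{proof}
In a two-counter machine, each nonhalting state $q$ has an instruction of one of two forms: increment a counter and go to $q'$; or decrement a counter and go to $q'$ if it is positive, and otherwise go to $q''$. Halting from a given configuration is undecidable \cite[Ch.~14]{Min67}. We may assume that the machine empties both counters before it halts.

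Name the nonhalting states by distinct primes greater than $3$, and name the halting state $1$. Encode state $q$ with counters $\alpha,\beta$ as $m=q2^\alpha3^\beta$. A step multiplies $m$ by one of
\[
2q'/q,\qquad 3q'/q,\qquad q'/(2q),\qquad q'/(3q),\qquad q''/q,
\]
chosen according to $q$ and to which of $2,3$ divide $m$. Define $c(m)$ by this rule for every integer divisible by exactly one state prime, and put $c(m)=m$ otherwise. This is a Conway map whose modulus is the product of $2$, $3$, and the state primes. The machine halts from a configuration exactly when the corresponding integer halts.
\end{proof}

\subsection{The presentation}

\begin{construction}\label{cons:group}
Given a Conway map $c$, let $P$ be the group with generators $x,z,a$ and $y_i,t_i$ $(0\le i<p)$ and the following relations, in which $z_m=x^mzx^{-m}$ and $b_i=a^{-1}y_i^{-1}ay_i$. For $0\le i<p$:
\begin{align}
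y_iz_iy_i^{-1}&=z_{c(i)}, & y_ix^py_i^{-1}&=x^{\lambda_ip},\label{rel:y}\\
t_iz_it_i^{-1}&=z_{i+p}, & t_ix^pt_i^{-1}&=x^p,\label{rel:t}\\
[b_i,z_i]&=[b_i,t_i]=1, & [a,z_1]&=1.\label{rel:b}
\end{align}
\end{construction}

\begin{thm}\label{thm:group}
If $m$ halts, then $[a,z_m]=1$ in $P$. If $m$ does not halt, then $[a,z_m]$ has nontrivial image in an amenable quotient of $P$.
\end{thm}

\begin{proof}
Write $m=i+pk$ with $0\le i<p$, so that $z_m=x^{pk}z_ix^{-pk}$. Relations \eqref{rel:y} and \eqref{rel:t} give
\[
y_iz_my_i^{-1}=z_{c(m)},\qquad t_iz_mt_i^{-1}=z_{m+p}.
\]
The second identity holds for every $k$, so $z_m=t_i^kz_it_i^{-k}$. This element commutes with $b_i$ by \eqref{rel:b}. Now suppose that $a$ commutes with $z_{c(m)}$. By the first identity, $y_i^{-1}ay_i=ab_i$ commutes with $z_m$, and hence so does $a$. Since $a$ commutes with $z_1$, induction on the number of steps proves the first assertion.

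For the second assertion, let the generators act on $\Q\times\{1,2,3\}$ from the left, as follows.
\begin{itemize}
\item The elements $x,y_i,t_i$ change only the first coordinate $r$. Here $x$ adds $1$, and $y_i$ multiplies by $\lambda_i$. The element $t_i$ adds $p$ if $r\in i+p\Z$, and fixes $r$ otherwise.
\item The element $z$ is the transposition of $(0,1)$ and $(0,2)$.
\item The element $a$ exchanges $(r,2)$ and $(r,3)$ for every nonhalting integer $r$, and fixes all other points.
\end{itemize}
Then $z_m$ is the transposition of $(m,1)$ and $(m,2)$. Relations \eqref{rel:y} and \eqref{rel:t} are immediate. Moreover $z_m$ commutes with $a$ exactly when $m$ halts; in particular $z_1$ does. An integer $r\in i+p\Z$ halts if and only if $\lambda_ir=c(r)$ does, so $a$ and $y_i^{-1}ay_i$ agree on $(i+p\Z)\times\{1,2,3\}$. Thus $b_i$ fixes this set pointwise, whereas $z_i$ and $t_i$ fix its complement pointwise. This proves \eqref{rel:b}. The permutations therefore generate a quotient $G$ of $P$, in which $[a,z_m]\ne1$ for every nonhalting $m$.

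It remains to see that $G$ is amenable. It acts on the first coordinate, and the kernel of this action lies in the solvable group $\prod_{r\in\Q}S_3$. So it suffices to find an amenable group of permutations of $\Q$ that contains the affine maps and the $t_i$.

For an integer $d\ge1$, let $T_d$ be the group of permutations of $\Q$ that commute with $r\mapsto r+d$ and move only points of $\frac1d\Z$. It permutes the $d^2$ cosets of $d\Z$ in $\frac1d\Z$ with kernel $\Z^{d^2}$, so it is amenable. Hence the increasing union $T=\bigcup_dT_{d!}$ is amenable, and $t_i\in T_p\subseteq T$. The conjugate of an element of $T_d$ by an affine map $r\mapsto\lambda r+\mu$ commutes with $r\mapsto r+\lambda d$ and moves only points of $\mu+\frac{\lambda}{d}\Z$, so it lies in $T$. Thus the solvable group $\mathrm{Aff}(\Q)$ normalizes $T$, and $T\cdot\mathrm{Aff}(\Q)$ is the required amenable group.
\end{proof}

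\section{The undecidability theorem}\label{sec:main}

We can now prove the theorem stated in the introduction.

\begin{thm*}
It is undecidable, given $n\in\mathbb{N}$ and $v\in\Z^{2^n}$, whether $v\in\cone$.
\end{thm*}

\begin{proof}
Let a Conway map $c$ and an integer $m$ be given. To the presentation in Construction~\ref{cons:group} add a generator $s$ and the relation $s=[a,z_m]$; this does not change the group. Form the presentation complex, with one vertex $o$, a loop for each generator, and a polygon for each relation. Its second barycentric subdivision is a simplicial complex $K$ with $\pi_1(K,o)=P$. The loop $s$ becomes a cycle $\gamma$ through $o$ that represents $[a,z_m]$. Both $K$ and $\gamma$ are computable from $c$ and $m$.

By Theorem~\ref{thm:group}, we may apply Theorem~\ref{thm:trivial} if $m$ halts, and Theorem~\ref{thm:nontrivial} if it does not. Hence $m$ fails to halt if and only if
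\begin{equation}\label{eq:witness}
\text{$K$ has a rational-valued almost entropic frame $f$ with $f(o\mid E(\gamma))<1$.}
\end{equation}

Suppose that membership in $\cone$ were decidable for integer vectors. By clearing denominators, it would be decidable for rational vectors. The other requirements on $f$ in \eqref{eq:witness} are finitely many explicit linear conditions. So we could enumerate the rational-valued functions on $\mathcal{P}(V(K)\sqcup E(K))$, test each one, and stop at the first witness to \eqref{eq:witness}. In parallel, we could compute $m,c(m),c^2(m),\dots$ and stop on reaching $1$. Exactly one of the two searches stops. This decides whether $m$ halts, contradicting Lemma~\ref{lem:conway}.
\end{proof}

\begin{rem}
As noted in \cite{Yas25}, Theorem~\ref{thm:main} is equivalent to the undecidability of recognizing almost entropic \emph{matroids}. The equivalence comes from a theorem of Mat\'u\v{s} \cite[Thm.~4]{Mat07}: an integer polymatroid is almost entropic if and only if its free expansion, a matroid computable from it, is almost entropic.
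\end{rem}

\end{document}
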